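\documentstyle[pre,aps]{revtex}

\begin{document}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\draft
\title{Exact Mean-Field Ground States of Deformable Spherical Membranes with $n$-atic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Just below its mean-field ordering transition, an $n$-atic vesicle carries $2n$ vortices. Their positions, and with them the shape of the vesicle, minimize a quartic functional on the lowest Landau level. For $n>2$ these positions have previously been chosen by symmetry or found numerically. We carry out the minimization exactly, with no assumption of symmetry. The answer depends on a softness parameter $\gamma=\pi n^{2}K_{n}^{2}/\kappa u{\cal A}$, where $K_n$ and $\kappa$ are the $n$-atic and bending rigidities, $u$ is the quartic coupling and ${\cal A}$ is the area. For $\gamma<1$ and $n=1,2,3,4,6$ we prove that the unique minimizer is, respectively, an antipodal pair, a tetrahedron, an octahedron, an explicit square antiprism and an icosahedron. When the spontaneous curvature matches the sphere, the polyhedra cease to be ground states at $\gamma=1$. Beyond this point, for every $n\geq3$, the unique ground state is a lens with its $2n$ vortices equally spaced around the rim. The lens persists up to a stability limit that we obtain in closed form. This part of the proof rests on a sharp upper bound for the Abrikosov ratio at fixed dipole moment.
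\end{abstract}

\section{Introduction}

A fluid bilayer can have orientational order without positional order. The ordered quantity may be the molecular tilt, a nematic axis or the direction of the bonds between neighbors. If it is defined modulo rotations by $2\pi/n$, the membrane is called $n$-atic. On a vesicle of spherical topology such order cannot be uniform. It contains vortices of total strength two, normally $2n$ vortices of strength $1/n$. A flexible vesicle responds by flattening where the order is strong and collecting its curvature near the vortices. Finding the shape therefore requires finding where the vortices lie.
\par
Park, Lubensky and MacKintosh \cite{PLM} and Park \cite{Park} treated this problem near the mean-field transition by Abrikosov's method \cite{Abrikosov}. In Ref.~\cite{Park} the minimization is done analytically for $n=1$ and $2$. An octahedron and an icosahedron are assumed for $n=3$ and $6$, and for $n=4$ the energy is minimized within a one-parameter family of twisted cubes. Evans \cite{Evans1,Evans2} adopted the same configurations, simplified the coupling between order and shape, and showed that the quartic energy of a sufficiently soft vesicle becomes negative. He evaluated this threshold for $n=1,2$, again choosing the configuration by symmetry. Polyhedral configurations have also been studied at fixed amplitude of the order parameter \cite{LP,Xing,MB}, a different regime from the one considered here.
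\par
On a rigid sphere the problem is to minimize the Abrikosov ratio, which has been done numerically \cite{DM}. The same ratio is the second moment of the Husimi function of a spin-$n$ state. Its maximum is attained by coherent states \cite{Schupp,Sugita,LS}. The opposite extremum, and the related maximum of the Wehrl entropy, have been explored numerically and by tests of local optimality \cite{BB,Goldberg}. On flat tori the sharp lower bound has recently been derived from a planar Fourier certificate (see Ref.~\cite{Cheng} and the work of OpenAI and of Di Fratta and Slastikov cited there). That argument uses magnetic translations and does not apply to the sphere. We know of no earlier proof of global optimality for $n=4$ or $n=6$, even on a rigid sphere.
\par
Here we solve the variational problem of Ref.~\cite{Park} for all five values of $n$ considered there, and for every value of the couplings at which it is stable. For stiff vesicles we prove that the expected polyhedra are the unique ground states. For soft vesicles we show that they are not ground states, and we determine the true ground states for every $n$. The polyhedral results also hold for the symmetric bilayer of Ref.~\cite{Evans2}.
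\par
Our method is to regard the order parameter as a symmetric state of $2n$ spins one-half \cite{Majorana} and to express the energy through the purities of groups of these spins. Such purities were used as measures of anticoherence in Ref.~\cite{BM} and applied to another quartic optimization problem in Ref.~\cite{MWG}. The case $n=6$ requires an identity in the spirit of linear programming bounds for point configurations \cite{CK}. The case $n=4$ requires a nonlinear inequality.
\par
Section II derives the quartic functional and states the results. Section III introduces the spin representation. Stiff vesicles are treated in Sec.~IV and soft vesicles in Sec.~V. Section VI discusses the scope of the results. Two appendices contain a uniqueness argument and the computations for $n=4$.

\section{Free Energy Near the Transition}

We describe a vesicle of fixed area ${\cal A}=4\pi R^{2}$ by its relative radial displacement $\rho=\sum_{l\geq2}\rho_{lm}Y_{l}^{m}$. The Hamiltonian is
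\begin{equation}
{\cal H}=\int dA\left(r|\psi|^{2}+\frac{u}{2}|\psi|^{4}+\frac{K_{n}}{2}|D\psi|^{2}\right)
+\frac{\kappa}{2}\sum_{lm}(l-1)(l+2)\,d_{l}\,|\rho_{lm}|^{2},
\end{equation}
where $D$ is the covariant derivative, $u,K_n,\kappa>0$, and
\begin{equation}
d_{l}=(l-1)(l+2)+\Sigma ,\qquad \Sigma\geq0 .
\end{equation}
The value $\Sigma=0$ gives the model of Ref.~\cite{Park}, in which the spontaneous curvature equals the curvature of the sphere. The value $\Sigma=2$ gives zero spontaneous curvature, as in Ref.~\cite{Evans2}.
\par
We recall the reduction to the lowest Landau level \cite{Park,Evans2}. In a suitably oriented orthonormal frame, integration by parts gives
\begin{equation}
\int dA\,|D\psi|^{2}=\int dA\left(|(D_{1}+iD_{2})\psi|^{2}+nK|\psi|^{2}\right),
\label{boch}
\end{equation}
where $K=R^{-2}[1-(\nabla^{2}+2)\rho+O(\rho^{2})]$ is the Gaussian curvature. Order thus appears at $r_{c}=-nK_{n}/2R^{2}$, in the space where the first term vanishes. With $N=2n$, this space consists of the functions
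\begin{equation}
\psi=\psi_{0}\,e^{-in\phi}\cos^{N}(\theta/2)\,\Phi(z),\qquad z=\tan(\theta/2)e^{i\phi},
\end{equation}
where $\Phi$ is a polynomial of degree at most $N$. Its $N$ zeros, counting those at infinity, are the vortices. An overbar on a function will denote its average over the sphere. We normalize $f=|\psi|^{2}/\psi_{0}^{2}$ by $\overline{f}=1$, write $f_{l}$ for its harmonic component of degree $l$, and set
\begin{equation}
B_{l}=\overline{f_{l}^{2}},\qquad \beta=\overline{f^{2}}=1+\sum_{l\geq1}B_{l}.
\end{equation}
The number $\beta$ is the Abrikosov ratio.
\par
Near the transition both $r-r_{c}$ and $\rho$ are of order $\psi_{0}^{2}$. The first term of Eq.~(\ref{boch}) and the higher Landau levels then contribute only at order $\psi_{0}^{6}$. The remaining coupling to the shape is $-\frac12 nK_{n}\int d\Omega\,|\psi|^{2}(\nabla^{2}+2)\rho$. Minimizing over $\rho$ gives
\begin{equation}
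\rho=-\frac{nK_{n}\psi_{0}^{2}}{2\kappa}\sum_{l\geq2}\frac{f_{l}}{d_{l}},\qquad
{\cal H}={\cal A}\left[(r-r_{c})\psi_{0}^{2}+\frac{u}{2}\,U\psi_{0}^{4}\right],
\label{shape}
\end{equation}
where
\begin{equation}
U=\beta-\gamma\sum_{l\geq2}\frac{(l-1)(l+2)}{d_{l}}B_{l},\qquad
\gamma=\frac{\pi n^{2}K_{n}^{2}}{\kappa u{\cal A}} .
\label{U}
\end{equation}
The parameter $\gamma$ is $4\pi$ times Evans's malleability. For $\Sigma=0$,
\begin{equation}
U=\gamma(1+B_{1})+(1-\gamma)\beta .
\label{U0}
\end{equation}
If $\min U>0$, the ground state for $r<r_{c}$ is the minimizer of $U$, with $\psi_{0}^{2}=(r_{c}-r)/uU$. If $\min U<0$, the quartic theory is unstable.
\par
We shall prove the following two statements about $U$. Uniqueness is always meant up to rotations and a constant phase.
\par
{\bf (A)} {\it Let $\Sigma\geq0$ and $0\leq\gamma<1$. For $n=1,2,3,4,6$ the minimizer of $U$ is unique. For $n=1,2,3,6$ its vortices form an antipodal pair, a regular tetrahedron, a regular octahedron and a regular icosahedron. For $n=4$ they form the square antiprism
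\begin{equation}
\Phi\propto z^{8}+\mu z^{4}-1,
\label{anti}
\end{equation}
with $\mu$ given by Eq.~(\ref{mu}). If $\Sigma=0$ or $\gamma=0$, then $\mu=14\sqrt{197/199}$ and $\min U=\gamma+(1-\gamma)\beta_{\min}$, with $\beta_{\min}$ listed in Table~\ref{values}.}
\par
{\bf (B)} {\it Let $\Sigma=0$ and $n\geq1$, and define
\begin{equation}
\beta_{0}=\frac{(N+1)^{2}}{2N+1},\qquad
\beta_{\rm ring}=\beta_{0}\left[\frac12+{2N\choose N}^{-1}\right],\qquad
\gamma_{*}=\frac{\beta_{\rm ring}}{\beta_{\rm ring}-1}.
\end{equation}
At $\gamma=1$ the minimizers are all the states with $B_{1}=0$. For $1<\gamma\leq\gamma_{*}$ the minimum of $U$ is $\gamma-(\gamma-1)\beta_{\rm ring}$. It is attained by the equatorial ring $\Phi\propto z^{N}-1$, which is the unique minimizer unless $n=2$. For $n=2$ the minimizers are all the configurations of two antipodal pairs. For $\gamma>\gamma_{*}$ the minimum is negative.}

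\section{Spin Representation of the Order Parameter}

We identify ${N\choose n-M}^{1/2}z^{n-M}$ with the state $|M\rangle$ of the spin-$n$ representation $V_{n}$, and $V_{n}$ with the symmetric states of $N$ spins one-half. A configuration is then a unit vector $|\psi\rangle$, and
\begin{equation}
f(\Omega)=(N+1)\,|\langle\Omega|^{\otimes N}|\psi\rangle|^{2},\qquad
\langle\Omega|=\left(\cos\frac{\theta}{2},\,e^{i\phi}\sin\frac{\theta}{2}\right).
\end{equation}
Let $\Gamma^{(k)}$ be the reduced density matrix of $k$ spins, and let $\pi_{k}={\rm tr}\,(\Gamma^{(k)})^{2}$ be its purity. We have $\pi_{0}=1$ and $\pi_{k}=\pi_{N-k}$. Since $\Gamma^{(k)}$ acts in a space of dimension $k+1$, we also have $\pi_{k}\geq1/(k+1)$. In terms of $m=|\langle{\bf J}\rangle|/n$,
\begin{equation}
\pi_{1}=\frac{1+m^{2}}{2},\qquad B_{1}=\frac{3n^{2}m^{2}}{(n+1)^{2}}.
\label{dip}
\end{equation}
\par
Let $p_{F}$ be the weight of total spin $F=0,2,\ldots,N$ in $|\psi\rangle\otimes|\psi\rangle$. The spherical average of $(|\Omega\rangle\langle\Omega|)^{\otimes2N}$ is the symmetrizer of $2N$ spins divided by $2N+1$, so $\beta=\beta_{0}p_{N}$. The symmetrizer is the average of all permutations. A permutation that moves $k$ spins from the first copy to the second has expectation value $\pi_{k}$. Counting such permutations gives
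\begin{equation}
\beta=\beta_{0}p_{N}=c_{N}\sum_{k=0}^{N}{N\choose k}^{2}\pi_{k},\qquad
c_{N}=\beta_{0}{2N\choose N}^{-1}.
\label{pur}
\end{equation}
\par
To treat the other terms of $U$, write $|\psi\rangle\langle\psi|=\int d\nu(\Omega)\,(|\Omega\rangle\langle\Omega|)^{\otimes N}$ with a real signed measure $\nu$ of total mass one. Let $\vartheta$ be the angle between $\Omega$ and $\Omega'$, and put $\chi=\cos^{2}(\vartheta/2)$. Then
\begin{equation}
\pi_{k}=\int\!\!\int\chi^{k}\,d\nu\,d\nu',\qquad
B_{l}=b_{l}a_{l},\qquad
a_{l}=\int\!\!\int P_{l}(\cos\vartheta)\,d\nu\,d\nu'\geq0 ,
\label{kern}
\end{equation}
where $l\leq N$ and $b_{l}$ is the value of $B_l$ in a coherent state. The same count of permutations, applied to two coherent states, gives $\sum_{l}b_{l}P_{l}=c_{N}\sum_{k}{N\choose k}^{2}\chi^{k}$.
\par
We claim that for $0\leq\gamma<1$
\begin{equation}
U={\rm const}+\sum_{k=1}^{N-1}\eta_{k}{N\choose k}^{2}\pi_{k},
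\qquad\mbox{with $\eta_{k}$ positive and convex in $k$.}
\label{eta}
\end{equation}
For $\Sigma=0$ this follows from Eqs.~(\ref{U0}), (\ref{dip}) and (\ref{pur}): $\eta_{k}=(1-\gamma)c_{N}$ for $k\geq2$, and $\eta_{1}$ is at least as large. For $\Sigma>0$ we have
\begin{equation}
U=\gamma+(1-\gamma)\beta+\gamma\Sigma\sum_{l\geq1}B_{l}/d_{l}.
\end{equation}
Define $v_{N},\ldots,v_{1}$ successively by $d_{k}v_{k}=1+(N-k)^{2}v_{k+1}$. Since $-\nabla^{2}\chi^{k}=k(k+1)\chi^{k}-k^{2}\chi^{k-1}$, the operator $-\nabla^{2}-2+\Sigma$ maps $c_{N}\sum_{k\geq1}v_{k}{N\choose k}^{2}\chi^{k}$ to $\sum_{l}b_{l}P_{l}$ plus a constant. The first of these polynomials therefore has Legendre coefficients $b_{l}/d_{l}$ for $l\geq1$, and $\eta_{k}=c_{N}(1-\gamma+\gamma\Sigma v_{k})$. With $\Delta v_{k}=v_{k}-v_{k+1}$, subtracting consecutive recursions gives
\begin{eqnarray}
d_{k}\Delta v_{k}&=&(N-k-1)^{2}\Delta v_{k+1}+(2N+1)v_{k+1},\nonumber\\
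d_{k}\Delta^{2}v_{k}&=&(N-k-2)^{2}\Delta^{2}v_{k+1}+4N\Delta v_{k+1}.
\end{eqnarray}
By downward induction $v$, $\Delta v$ and $\Delta^{2}v$ are positive. This proves Eq.~(\ref{eta}).
\par
We shall need several identities between rotation-invariant forms that are quadratic in $\psi$ and quadratic in $\psi^{*}$, a constant being read as a multiple of $\langle\psi|\psi\rangle^{2}$. They can all be checked by one rule: {\it two such forms are equal if they agree on the states $|M\rangle$, $M=0,\ldots,n$.} Indeed, by Schur's lemma each form is a linear combination of the $p_{F}$. On $|M\rangle$ we have $p_{F}=0$ for $F<2M$ and $p_{2M}>0$, so the system that determines the coefficients is triangular. On these states
\begin{equation}
a_{l}=t_{l}(M)^{2},\qquad
p_{N}=\frac{{N\choose n+M}^{2}}{{2N\choose N+2M}},\qquad
\pi_{k}=\sum_{j}\frac{{k\choose j}^{2}{N-k\choose n+M-j}^{2}}{{N\choose n+M}^{2}},
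\end{equation}
where $t_{l}$ is the orthogonal polynomial of degree $l$ for equal weights on $\{-n,\ldots,n\}$, normalized by $t_{l}(n)=1$.

\section{Shapes of Stiff Vesicles}

In this section we prove (A). We first show that for $n=1,2,3,6$ a single state minimizes all the purities at once.
\par
For $n=1$, $U$ increases with $m^{2}$, and $m=0$ only for an antipodal pair. The tetrahedral, octahedral and icosahedral rotation groups have no invariant harmonics with $1\leq l\leq2$, $3$ and $5$, respectively. As is well known \cite{BDGM}, the corresponding states therefore attain $\pi_{k}=1/(k+1)$ for $k\leq2$, $3$ and $5$. Since $\pi_k=\pi_{N-k}$, only $\pi_{6}$ for $n=6$ remains.
\par
Let $\xi_{l}(M)$ be the integer multiples of $t_{l}(M)$ in Table~\ref{six}, and put $\Xi_{l}=\xi_{l}(6)^{2}a_{l}$, so that $\Xi_{l}=\xi_{l}(M)^{2}$ on $|M\rangle$. Every spin-6 state satisfies
\begin{eqnarray}
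91476\,\pi_{6}&=&14157+\frac{6534}{7}\Xi_{1}+\frac{2700}{49}\Xi_{2}+\frac{3123}{28}\Xi_{3}+\frac{71}{196}\Xi_{4}\nonumber\\
&&+\frac{144}{7}\,(143\,p_{2})+\frac{13}{7}\,(2431\,p_{4}),
\label{ico}
\end{eqnarray}
because this holds in each of the seven columns of the table. Hence $\pi_{6}\geq14157/91476=13/84$. The icosahedral state is invariant under its group, which has no invariant vector in $V_{2}$ or $V_{4}$. It thus has $p_{2}=p_{4}=0$ as well as $\Xi_{1}=\cdots=\Xi_{4}=0$, and it attains the bound.
\par
By Eq.~(\ref{eta}) the three Platonic states minimize $U$, and any other minimizer has the same purities. Appendix A shows that these purities determine the state. Equation~(\ref{pur}) gives the values of $\beta_{\min}$.
\par
We turn to $n=4$. We realize $V_{2}$ as the traceless symmetric $3\times3$ matrices and use the real orthonormal basis $(e_{0},xz,yz,x^{2}-y^{2},xy)$, where $e_{0}={\rm diag}(-1,-1,2)/\sqrt6$. Dividing the eight spins into two groups of four turns $|\psi\rangle$ into a complex symmetric $5\times5$ matrix $C$. Writing $C^{*}$ for its complex conjugate, we have $\Gamma^{(4)}=CC^{*}$.
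\par
Any $5\times5$ matrix $X$ splits into parts $X_{l}$ of spin $l=0,\ldots,4$. These are orthogonal for $\langle X,Y\rangle={\rm tr}\,X^{\dagger}Y$, symmetric for even $l$ and antisymmetric for odd $l$. The matrices $C$ and $C^{*}$ have spin 4 and unit norm. For $q\in V_{2}$ we define a spin-2 matrix $T(q)$, and an operator $S(q)$ on spin-4 matrices, by
\begin{equation}
q_{1}^{T}T(q)q_{2}=\sqrt6\,{\rm tr}(q_{1}qq_{2}),\qquad
S(q)X=\frac12\left(T(q)X+XT(q)\right)_{4}.
\end{equation}
The trilinear form is totally symmetric, and $T(e_{0})={\rm diag}(1,\frac12,\frac12,-1,-1)$. For real $q$, extremizing ${\rm tr}\,q^{3}$ over three eigenvalues with zero sum shows that $q^{T}T(q)q\geq-|q|^{3}$, with equality only if $q$ is a rotation of $-|q|e_{0}$.
\par
We choose the phase of $C$ so that $s={\rm tr}\,C^{2}\geq0$. We define a real vector $g$ and a complex vector $h$ by
\begin{equation}
g\cdot q={\rm tr}\,T(q)CC^{*},\qquad h\cdot q={\rm tr}\,T(q)C^{2},
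\end{equation}
where the dot product is bilinear. Equivalently, $(CC^{*})_{2}=\frac27T(g)$ and $(C^{2})_{2}=\frac27T(h)$. Finally we put
\begin{equation}
G=|g|^{2},\qquad x=|h|,\qquad A_{l}=\|(CC^{*})_{l}\|^{2},\qquad \delta=\frac{39}{14}A_{1}+6A_{3}.
\end{equation}
Here $G=a_{2}$ and $A_{l}=w_{l}a_{l}$, where $(w_{0},\ldots,w_{4})=(\frac15,\frac25,\frac27,\frac1{10},\frac1{70})$ are the Legendre coefficients of $\chi^{4}$. The five columns of Table~\ref{four} verify the identities
\begin{eqnarray}
12870\,p_{8}&=&3230+14496A_{1}+3136G+7056A_{3}+70s^{2},\label{i1}\\
105A_{4}&=&2+9A_{1}-2G-21A_{3}+\frac32s^{2},\label{i2}\\
x^{2}&=&\frac57(1-s^{2})+G-\delta .\label{i3}
\end{eqnarray}
From Eq.~(\ref{kern}) we also have
\begin{equation}
\pi_{1}=\frac12+\frac54A_{1},\quad
\pi_{2}=\frac13+\frac54A_{1}+\frac16G,\quad
\pi_{3}=\frac14+\frac98A_{1}+\frac14G+\frac12A_{3}.
\end{equation}
By Eq.~(\ref{eta}), $U/\eta_{4}={\rm const}+12870\,p_{8}+\sum_{k=1}^{3}\epsilon_{k}\pi_{k}$, where $\epsilon_{k}={8\choose k}^{2}(\eta_{k}+\eta_{8-k}-2\eta_{4})/\eta_{4}\geq0$. We must therefore minimize
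\begin{equation}
E=70s^{2}+\alpha_{1}A_{1}+\alpha_{2}G+\alpha_{3}A_{3},\qquad
\alpha_{1}\geq14496,\quad\alpha_{2}\geq3136,\quad\alpha_{3}\geq7056 .
\label{E}
\end{equation}
Here $\alpha_{2}=3136+\epsilon_{2}/6+\epsilon_{3}/4$, which equals $3136$ if $\Sigma=0$ or $\gamma=0$.
\par
Up to a rotation, the antiprisms (\ref{anti}) with $\mu^{2}=140(1+s)/(1-s)$ are the matrices
\begin{equation}
C=\sqrt{\frac{1+s}{2}}\;\frac{{\rm diag}(6,-4,-4,1,1)}{\sqrt{70}}
+i\sqrt{\frac{1-s}{2}}\;\frac{{\rm diag}(0,0,0,1,-1)}{\sqrt2}.
\label{fam}
\end{equation}
They have $A_{1}=A_{3}=0$, $g=-\frac17(1-6s)e_{0}$ and $h=\frac17(6-s)e_{0}$. Their energy $70s^{2}+\alpha_{2}(1-6s)^{2}/49$ has its minimum $E_{*}<70/36$ at
\begin{equation}
s_{*}=\frac{3\alpha_{2}}{18\alpha_{2}+1715}<\frac16,\qquad
\mu^{2}=140\,\frac{1+s_{*}}{1-s_{*}} .
\label{mu}
\end{equation}
We must show that no other state does as well. The difficulty is that $s$, $G$, $A_1$ and $A_3$ cannot all be small together, and this obstruction has to be captured with no loss.
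\par
Let $C$ be a global minimizer, which exists by compactness. From $E\leq E_{*}<70/36$ we obtain
\begin{equation}
s\leq\frac16,\qquad G\leq\frac1{1600},\qquad\delta\leq\frac1{600}.
\label{box}
\end{equation}
Consider the variation $C\rightarrow C+\varepsilon C^{*}$ with complex $\varepsilon$. To first order $A_{1}$ and $A_{3}$ do not change. The quantities $\|C\|^{4}$ and $|{\rm tr}\,C^{2}|^{2}$ each change by $4{\rm Re}(\varepsilon^{*}s)$, and $G$ changes by $4{\rm Re}(\varepsilon^{*}g\cdot h)$. Stationarity of $E/\|C\|^{4}$ gives $\alpha_{2}\,g\cdot h=-(70-E)s$. We may thus write
\begin{equation}
g\cdot h=-tx,\qquad G=t^{2}+y,\qquad t,y\geq0 .
\end{equation}
\par
Appendix B establishes two identities for spin-4 matrices $X,X'$ and vectors $q,q'$. With $\omega=XX'^{*}$, they are
\begin{eqnarray}
56\langle S(q')X',S(q)X\rangle&=&q'^{\dagger}\left(22\,{\rm tr}\,\omega-33\omega_{1}-65\omega_{2}+72\omega_{3}+180\omega_{4}\right)q,\label{SS}\\
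18\langle[T(q'),X'],[T(q),X]\rangle&=&q'^{\dagger}\left(18\,{\rm tr}\,\omega-63\omega_{1}+9\omega_{2}+72\omega_{3}-180\omega_{4}\right)q.\label{KK}
\end{eqnarray}
We apply them to
\begin{equation}
Y=S(h)C^{*},\qquad Y'=S(h)C^{*}-7S(g)C,\qquad Y''=[T(h),C^{*}]-7[T(g),C].
\end{equation}
Put $Z_{l}=h^{\dagger}(C^{*}C)_{l}h$. Total symmetry of the trilinear form gives $g^{T}(C^{*2})_{2}h=Z_{2}$. Odd parts do not contribute when $\omega=C^{*2}$ or when $q=q'=g$. Hence
\begin{eqnarray}
56\|Y\|^{2}&=&22x^{2}-33Z_{1}-65Z_{2}+72Z_{3}+180Z_{4},\nonumber\\
56\|Y'\|^{2}+18\|Y''\|^{2}&=&40(x^{2}+14stx+49G)-784\,g^{T}T(g)g-96Z_{1}+728Z_{2}+144Z_{3}.
\end{eqnarray}
Adding $5/56$ of the second equation to the first removes $Z_{2}$:
\begin{eqnarray}
180Z_{4}-\frac{291}{7}Z_{1}+\frac{594}{7}Z_{3}&=&56\|Y\|^{2}+5\|Y'\|^{2}+\frac{45}{28}\|Y''\|^{2}\nonumber\\
&&-\frac{179}{7}x^{2}-50stx-175G+70\,g^{T}T(g)g .
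\label{master}
\end{eqnarray}
\par
We first bound the right side from below. If a matrix has real scalar products $a$ and $b$ with $C$ and $C^{*}$, projection on their span shows that its squared norm is at least $(a^{2}+b^{2}-2sab)/(1-s^{2})$. For $Y$ we have $(a,b)=(x^{2},-tx)$, and for $Y'$ we have $(a,b)=(x^{2}-7G,\,6tx)$. We also use $\|Y''\|\geq0$, $g^{T}T(g)g\geq-G^{3/2}$ and Eq.~(\ref{i3}). The right side is then at least $x^{2}\Lambda$, where
\begin{equation}
\Lambda=18-\frac{9G+61\delta-236t^{2}}{1-s^{2}}-\frac{175G+70G^{3/2}}{x^{2}}
+st\left(\frac{52x}{1-s^{2}}-\frac{50}{x}\right)+\frac{245G^{2}/x^{2}+420stG/x}{1-s^{2}} .
\label{Lam}
\end{equation}
In the range (\ref{box}), $\Lambda$ is positive.
\par
For the left side let $\nu_{l}=\|(hh^{\dagger})_{l}\|^{2}/x^{4}$, so that $|Z_{l}|\leq x^{2}\sqrt{A_{l}\nu_{l}}$. For $h$ proportional to the spin-2 states $|0\rangle,|1\rangle,|2\rangle$, the triple $(\nu_{1},\nu_{3},\nu_{4})$ equals $(0,0,\frac{18}{35})$, $(\frac1{10},\frac25,\frac8{35})$ and $(\frac25,\frac1{10},\frac1{70})$. By the rule of Sec.~III, every $h$ satisfies $\nu_{4}+\frac87\nu_{1}+\frac37\nu_{3}=\frac{18}{35}$. The Cauchy-Schwarz inequality and Eq.~(\ref{i2}) now give
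\begin{eqnarray}
(7\Lambda)^{2}&\leq&\frac{18}{35}\left(1260^{2}A_{4}+\frac78\,291^{2}A_{1}+\frac73\,594^{2}A_{3}\right)\nonumber\\
&\leq&15552\left(1+\frac34s^{2}-G\right)+108091A_{1}+260108A_{3}.
\label{key}
\end{eqnarray}
\par
For the antiprisms (\ref{fam}) with $s\leq1/6$ every step above is an equality. Indeed $Y''=0$, the two diagonal matrices in Eq.~(\ref{fam}) are eigenvectors of $S(e_{0})$, $g=-te_{0}$, and $(CC^{*})_{4}$ is a positive multiple of $(e_{0}e_{0}^{T})_{4}$. We compare our minimizer with the antiprism that has the same $t$, namely the one with parameter $s_{1}=(1-7t)/6$. Its value $\Lambda_1$ of $\Lambda$ obeys
\begin{equation}
(7\Lambda_{1})^{2}=15552\left(1+\frac34s_{1}^{2}-t^{2}\right)\leq126^{2},
\end{equation}
and its energy is $70s_{1}^{2}+\alpha_{2}t^{2}\geq E_{*}$.
\par
Suppose that $s<s_{1}$. The derivative bounds of Appendix B then give
\begin{equation}
\Lambda\geq\Lambda_{1}-266y-64\delta ,
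\label{lip}
\end{equation}
so that $(7\Lambda)^{2}\geq(7\Lambda_{1})^{2}-1764(266y+64\delta)$. Inserting this in Eq.~(\ref{key}) yields
\begin{equation}
11664(s_{1}^{2}-s^{2})\leq453672\,y+422587A_{1}+937484A_{3},
\end{equation}
and therefore
\begin{equation}
0<70(s_{1}^{2}-s^{2})\leq2723\,y+2537A_{1}+5627A_{3}.
\end{equation}
The three coefficients are strictly smaller than $\alpha_{2}$, $\alpha_{1}$ and $\alpha_{3}$. It follows that $E>70s_{1}^{2}+\alpha_{2}t^{2}\geq E_{*}$, a contradiction. Thus $s\geq s_{1}$. The inequality $E\leq E_{*}$ now forces $s=s_{1}=s_{*}$ and $y=A_{1}=A_{3}=0$.
\par
With these values Eq.~(\ref{key}) is an equality, so $Y''=0$ and $g^{T}T(g)g=-G^{3/2}$. Since $t>0$ and $y=0$, a rotation gives $g=-te_{0}$ and $h=xe_{0}$. Then $Y''=[T(e_{0}),xC^{*}+7tC]$. Because $x>7t$, its real and imaginary parts show that $C$ commutes with $T(e_{0})$. In $V_{2}\otimes V_{2}$ this allows only pairs of magnetic quantum numbers with equal squares. Hence only the components $M=0,\pm4$ of $|\psi\rangle$ survive.
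\par
The condition $A_{1}=0$ gives equal weights to $M=\pm4$. If $w$ is the weight of $M=0$, then $g=(\frac{12}{7}w-1)e_{0}$, so $w=(1+s_{*})/2$. Finally $s=|w+(1-w)e^{i\varphi}|$, where $\varphi$ is the one relative phase that cannot be removed by a rotation. Thus $\varphi=\pi$, and $C$ is the antiprism (\ref{fam}). For $\alpha_{2}=3136$ we obtain $s_{*}=192/1187$, $E_{*}=2240/1187$ and $\mu=14\sqrt{197/199}$, and Eq.~(\ref{i1}) gives $\beta_{\min}$. This completes the proof of (A).

\section{Shapes of Soft Vesicles}

For $\Sigma=0$ and $\gamma>1$, Eq.~(\ref{U0}) favors a large Abrikosov ratio. It still penalizes the dipole moment of $f$, because the $l=1$ deformations are translations and cannot relax it. We therefore need the largest $\beta$ at given $m$. We shall show that every symmetric state satisfies
\begin{equation}
\pi_{k}\leq\pi_{1},\qquad 1\leq k\leq N-1 .
\label{mono}
\end{equation}
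The case $k=2$ also follows from the criterion for symmetric extension of two-qubit states \cite{Chen}. With Eq.~(\ref{pur}), the inequality gives
\begin{equation}
\beta\leq\beta_{\rm ring}+(\beta_{0}-\beta_{\rm ring})\,m^{2}.
\label{upper}
\end{equation}
Every superposition of $|n\rangle$ and $|-n\rangle$ gives equality, so the bound is sharp for every $m$. It refines the coherent-state bound $\beta\leq\beta_{0}$ \cite{Schupp,Sugita}.
\par
Let $k\geq2$, and write $\Gamma=\Gamma^{(k+1)}=\sum_{i}\lambda_{i}|i\rangle\langle i|$ with orthonormal symmetric states $|i\rangle$ and $\lambda_i>0$. Let $\sigma_{a}$ be the Pauli matrices of the first spin, and let ${\bf s}_{ij}$ have components $\langle i|\sigma_{a}|j\rangle$. From $1\otimes{\rm tr}_{1}\Gamma=\frac12(\Gamma+\sum_{a}\sigma_{a}\Gamma\sigma_{a})$ we get $\pi_{k}=\frac12\sum_{ij}\lambda_{i}\lambda_{j}(\delta_{ij}+|{\bf s}_{ij}|^{2})$. Hence
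\begin{equation}
\pi_{1}-\pi_{k}=\frac12\sum_{i\neq j}\lambda_{i}\lambda_{j}\left(1+{\bf s}_{ii}\cdot{\bf s}_{jj}-|{\bf s}_{ij}|^{2}\right).
\label{diff}
\end{equation}
Fix $i\neq j$ and let $W$ be the span of $|i\rangle$ and $|j\rangle$. The compression of $\sigma_{a}$ to $W$ has the form $\ell_{a}+\sum_{b}L_{ab}\tau_{b}$, where $\ell$ and $L$ are real and the $\tau_{b}$ are Pauli matrices on $W$. Summing the determinants of the three compressions shows that the bracket in Eq.~(\ref{diff}) equals $1+|\ell|^{2}-\|L\|^{2}$, where $\|L\|^{2}=\sum L_{ab}^{2}$. It suffices to prove $\|L\|\leq1$.
\par
Introduce an auxiliary spin one-half with Pauli matrices $\tau'_{b}$, and let $\Upsilon$ be its singlet with $W$. The operator $-\sum L_{ab}\tau'_{b}\sigma_{a}$ has expectation value $\|L\|^{2}$ in $\Upsilon$. By rotating the auxiliary spin and the physical spins we make $-L={\rm diag}(c_{1},c_{2},c_{3})$, with $|{\bf c}|=\|L\|$. By permutation symmetry we may replace $\sigma_{a}$ with $\frac23J_{a}$, where ${\bf J}$ is the spin $3/2$ formed by the first three spins. Thus
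\begin{equation}
|{\bf c}|^{2}=\frac23\langle\Upsilon|O|\Upsilon\rangle,\qquad O=\sum_{a}c_{a}\tau'_{a}J_{a}.
\label{c2}
\end{equation}
The vectors $(|\!\uparrow,\frac32\rangle+|\!\downarrow,-\frac32\rangle)/\sqrt2$ and $(|\!\downarrow,\frac12\rangle+|\!\uparrow,-\frac12\rangle)/\sqrt2$ span an invariant plane, on which
\begin{equation}
O=\left(\begin{array}{cc}\frac32c_{3}&\frac{\sqrt3}{2}(c_{1}-c_{2})\\ \frac{\sqrt3}{2}(c_{1}-c_{2})&c_{1}+c_{2}-\frac12c_{3}\end{array}\right).
\end{equation}
The characteristic equation of this block can be written as
\begin{equation}
\frac23\lambda^{2}+\frac34\left(c_{1}+c_{2}+c_{3}-\frac23\lambda\right)^{2}=\frac32|{\bf c}|^{2}.
\label{char}
\end{equation}
The images of the plane under the three $\tau'_{a}$ complete the eight-dimensional space. They carry the same block with two of the $c_{a}$ reversed in sign. Every eigenvalue therefore satisfies $\lambda\leq\frac32|{\bf c}|$. Equation~(\ref{c2}) gives $|{\bf c}|\leq1$, which proves Eq.~(\ref{mono}).
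\par
We can now prove (B). At $\gamma=1$ we have $U=1+B_{1}$. The ring has $U=U_{\rm ring}=\gamma-(\gamma-1)\beta_{\rm ring}$, which is negative for $\gamma>\gamma_{*}$. For $1<\gamma\leq\gamma_{*}$ we have $\gamma-1\leq\gamma/\beta_{\rm ring}$, and Eqs.~(\ref{U0}), (\ref{dip}) and (\ref{upper}) give
\begin{equation}
U-U_{\rm ring}\geq\gamma m^{2}\left[\frac{3n^{2}}{(n+1)^{2}}-\left(\frac{\beta_{0}}{\beta_{\rm ring}}-1\right)\right].
\end{equation}
The bracket is $\frac34-\frac12$ for $n=1$ and exceeds $\frac43-1$ for $n\geq2$. Hence the ring is a minimizer. Moreover, the minimizers are exactly the states with $m=0$ and $\pi_{1}=\cdots=\pi_{N-1}=\frac12$.
\par
It remains to identify these states. For $n=1$ they are the antipodal pairs. For $n=2$ the rule of Sec.~III gives $7p_{4}=3+4m^{2}+3p_{0}$. Here $5p_{0}$ is the squared overlap of $|\psi\rangle$ with its time reverse. The minimizers are thus the states invariant under time reversal up to a phase, which are those whose vortices form two antipodal pairs.
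\par
For $n\geq3$ we take $k=3$ above. Since $\pi_{4}=\frac12$, the rank of $\Gamma^{(4)}$ is at least two. Since $\pi_{3}=\pi_{1}$, every pair $i\neq j$ has $|{\bf c}|=1$, and $\Upsilon$ is an eigenvector of $O$ with eigenvalue $\frac32$. If that eigenvalue were simple in the eight-dimensional space, the fourth spin would factor out of $\Upsilon$. By symmetry all four spins would then factor out, which is impossible for a singlet.
\par
By Eq.~(\ref{char}), the eigenvalue $\frac32$ occurs only in a block of trace one, and then only once. So two blocks have trace one. The mean of their traces is one of the numbers $\pm c_{a}$, and hence ${\bf c}$ lies along a coordinate axis. All four spins are then perfectly correlated with the auxiliary spin along this axis, and $W$ is spanned by two antipodal coherent states.
\par
Any four distinct coherent states of spin 2 are linearly independent. Two planes of this kind that share a nonzero vector must therefore coincide, so $\Gamma^{(4)}$ has no third eigenvector. It follows that any two spins are parallel along the axis with certainty. Thus $|\psi\rangle$ is a superposition of $|n\rangle$ and $|-n\rangle$, with equal weights because $m=0$. This is the ring, and (B) is proved.
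\par
The shape follows from Eq.~(\ref{shape}). For the ring,
\begin{equation}
f=\frac{N+1}{2}\left[\cos^{2N}\frac{\theta}{2}+\sin^{2N}\frac{\theta}{2}-2^{1-N}\sin^{N}\theta\cos N\phi\right],
\end{equation}
and for $1<\gamma<\gamma_{*}$ we find
\begin{equation}
\rho=\frac{nK_{n}(r_{c}-r)}{2\kappa u\,U_{\rm ring}}
\left[\frac{(N+1)\sin^{N}\theta\cos N\phi}{2^{N}(N-1)(N+2)}
-\sum_{l=2,4,\ldots}^{N}\frac{(2l+1)\,N!\,(N+1)!\,P_{l}(\cos\theta)}{(l-1)(l+2)\,(N-l)!\,(N+l+1)!}\right].
\end{equation}
For $n\geq2$ the order is concentrated on two opposite faces, which flatten. The rim between them carries the vortices and has a $2n$-fold corrugation.

\section{Conclusions}

We have found the global minimizers of the mean-field free energy of Ref.~\cite{Park} for $n=1,2,3,4$ and $6$. The polyhedra proposed there are the unique ground states for $\gamma<1$. At $\gamma=1$ all configurations without a dipole moment are degenerate. For $n=2,3,4,6$ the ground state then changes discontinuously to one with all vortices on a great circle. A hexatic vesicle, for example, is icosahedral for $\gamma<1$ and is a twelve-fold lens for $1<\gamma<\gamma_{*}\approx1.42$. The instability identified by Evans is reached from the lens and not from the polyhedron. The icosahedron would place it at $\gamma=2548/363\approx7.02$. The condition $n^{2}K_{n}/\kappa\ll1/4$ of Ref.~\cite{Park} does not by itself exclude the lens, since $\gamma=(n^{2}K_{n}/\kappa)(\pi K_{n}/u{\cal A})$ contains a second independent ratio.
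\par
These results concern the quartic functional, and so give the shape to first order in $r_{c}-r$. Terms of higher order will matter near $\gamma=1$ and $\gamma=\gamma_{*}$, and in selecting among the degenerate soft states for $n=2$. We have not considered thermal fluctuations or the Kosterlitz-Thouless transition. Within the quartic theory, we have not solved the stiff case for $n=5$ and $n\geq7$, or the soft case for $\Sigma>0$.

\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}
\section{Uniqueness of the Platonic States}

Let $n=2,3$ or $6$, and let $|\psi\rangle$ have the same purities as the Platonic state. Then $m=0$, and $\Gamma^{(k)}$ is maximally mixed for $k\leq2,3,5$, respectively. These matrices fix the moments
\begin{equation}
\langle({\bf J}_{1}\cdot{\bf J}_{2})^{k}\rangle=\sum_{F}p_{F}\left[\frac12F(F+1)-n(n+1)\right]^{k}
\end{equation}
in $|\psi\rangle\otimes|\psi\rangle$ for the same values of $k$. For $n=6$, Eq.~(\ref{ico}) also gives $p_{2}=p_{4}=0$. The resulting Vandermonde system determines every $p_{F}$, so the $p_{F}$ take their Platonic values.
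\par
In each case $p_{N-4}=0$. For the octahedron and the icosahedron, the tensor square of the state is invariant under the group, which has no invariant vector in $V_{2}$ and $V_{8}$, respectively. For the tetrahedron the tensor square transforms by a character of order three and has no component in $V_{0}$.
\par
The condition $p_{N-4}=0$ says that the fourth transvectant of $\Phi$ with itself vanishes:
\begin{equation}
N(N-1)\Phi\Phi''''-4(N-1)(N-3)\Phi'\Phi'''+3(N-2)(N-3)\Phi''^{2}=0 .
\label{trans}
\end{equation}
This equation is covariant under M\"obius transformations. Its solutions are classical \cite{Klein}, and we include the short argument. At a zero of order $k$, the lowest term gives $k(k-1)(N-k)(N-1-k)=0$. A zero of order $N-1$ or $N$, rotated to the pole, would give $\langle J_{z}\rangle\neq0$. All zeros are therefore simple.
\par
A M\"obius transformation brings $\Phi$ to the form $z+\sum_{k\geq3}\phi_{k}z^{k}$. The coefficient of $z^{k-3}$ in Eq.~(\ref{trans}) is
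\begin{equation}
(N-1)k(k-1)(k-2)(Nk-7N+12)\,\phi_{k}
\end{equation}
plus products of earlier $\phi_{j}$. Hence all coefficients are determined by the one with $k=7-12/N$. This coefficient is nonzero, since $\Phi=z$ has a multiple zero at infinity, and it can be made equal to one by rescaling $z$. Thus $|\psi\rangle$ is a M\"obius image of the Platonic state.
\par
The last step is the argument of Kempf and Ness \cite{KN}. Up to rotations on both sides, a M\"obius transformation acts as $e^{aJ_{z}}$ with real $a$. The function $\ln\|e^{aJ_{z}}\psi\|$ is strictly convex, because a state with $N\geq4$ simple zeros is not an eigenvector of $J_{z}$. Its derivative is the mean of $J_{z}$ in the transformed state, and this vanishes for both $|\psi\rangle$ and the Platonic state. Hence $a=0$, and the two states differ by a rotation.

\section{Identities and Estimates for $n=4$}

The left sides of Eqs.~(\ref{SS}) and (\ref{KK}) are rotation invariant, linear in $X$ and $q$, and antilinear in $X'$ and $q'$. Each spin $l\leq4$ occurs once in $V_{4}\otimes V_{4}$ and once in $V_{2}\otimes V_{2}$. Each left side is therefore a linear combination of the five invariants $q'^{\dagger}\omega_{l}q$.
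\par
To fix the coefficients, take $q=q'=|2,2\rangle$ and $X=X'=|M\rangle$. Then $q^{\dagger}\omega_{l}q=w_{l}t_{l}(M)$. The commutator $[T(q),X]$ is antisymmetric and arises from $V_{2}\otimes V_{4}$, so it has spin 3. The Wigner-Eckart theorem gives
\begin{eqnarray}
56\|S(q)X\|^{2}&=&\frac{3}{28}(4-M)(3-M)(5+M)(6+M),\nonumber\\
18\|[T(q),X]\|^{2}&=&\frac{3}{28}(4-M)(3-M)(2-M)(5+M).
\end{eqnarray}
The first is normalized by $S(e_{0})=(20-3J_{z}^{2})/28$, which has the required eigenvalue $-1$ at $M=4$. The second is normalized at $M=-4$, where $T(q)$ maps $|2,-2\rangle$ to a unit vector orthogonal to it and $\|[T(q),X]\|^{2}=2$. Expanding these two quartic polynomials in the $w_{l}t_{l}(M)$ gives the stated coefficients, as the five columns of Table~\ref{four} confirm.
\par
To prove Eq.~(\ref{lip}), fix $t$ and regard $\Lambda$ as a function of $s$, $G$ and $\delta$, with $x$ given by Eq.~(\ref{i3}). Throughout the range (\ref{box}), with $G\geq t^{2}$ and $s,\delta\geq0$, we have
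\begin{equation}
t\leq\frac1{40},\qquad\frac{1}{1-s^{2}}\leq\frac{36}{35},\qquad0.692<x^{2}<0.715,\qquad0.832<x<0.846 .
\end{equation}
The last term of Eq.~(\ref{Lam}) is nondecreasing in $G$ and in $\delta$. Dropping nonnegative contributions, we obtain
\begin{eqnarray}
\frac{\partial\Lambda}{\partial G}&\geq&-\frac{9}{1-s^{2}}-\frac{175+105\sqrt G}{x^{2}}>-9.26-256.7>-266,\\
\frac{\partial\Lambda}{\partial\delta}&\geq&-\frac{61}{1-s^{2}}-\frac{175G+70G^{3/2}}{x^{4}}-\frac{st}{2x}\left(\frac{52}{1-s^{2}}+\frac{50}{x^{2}}\right)\nonumber\\
&>&-62.75-0.24-0.32>-64 .
\end{eqnarray}
\par
Next set $G=t^{2}$ and $\delta=0$, and differentiate the four nonconstant terms of Eq.~(\ref{Lam}) with respect to $s$, noting that $x$ decreases with $s$. The first gives $454st^{2}/(1-s^{2})^{2}\leq2.1\,t$. The second gives a nonpositive contribution. The third gives at most
\begin{equation}
t\left[\frac{52x}{1-s^{2}}-\frac{50}{x}+\frac{104s^{2}x}{(1-s^{2})^{2}}\right]\leq(45.3-59.1+2.6)\,t .
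\end{equation}
In the fourth, the explicit factor $s$ contributes at most $0.33\,t$. The term itself is at most $0.061\,t$, and the logarithmic derivatives of its remaining factors add up to at most $0.7$. Its derivative is thus at most $0.4\,t$. Altogether $\partial\Lambda/\partial s\leq-8t\leq0$.
\par
Starting from the antiprism $(s_{1},t^{2},0)$, we lower the first variable to $s$, raise the second to $G=t^{2}+y$, and raise the third to $\delta$. This path stays in the range (\ref{box}), and the three bounds give Eq.~(\ref{lip}).

\begin{table}
\caption{The least Abrikosov ratio, the ratio of the ring, and the stability limit for $\Sigma=0$. Decimals are rounded values of the closed forms in Sec.~II.}
\label{values}
\begin{tabular}{clccc}
$n$ & vortices for $\gamma<1$ & $\beta_{\min}$ & $\beta_{\rm ring}$ & $\gamma_{*}$\\ \hline
1 & antipodal pair & $6/5$ & $6/5$ & $6$\\
2 & tetrahedron & $25/21$ & $10/7$ & $10/3$\\
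3 & octahedron & $168/143$ & $1.889$ & $2.125$\\
4 & square antiprism & $313875/262327$ & $2.383$ & $1.723$\\
6 & icosahedron & $2548/2185$ & $3.380$ & $1.420$
\end{tabular}
\end{table}

\begin{table}
\caption{Values on the states $|M\rangle$ for $n=6$. Here $p_{F}=\langle6,M;6,M|F,2M\rangle^{2}$.}
\label{six}
\begin{tabular}{lrrrrrrr}
$M$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$\xi_{1}$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
$\xi_{2}$ & $-14$ & $-13$ & $-10$ & $-5$ & 2 & 11 & 22\\
$\xi_{3}$ & 0 & $-4$ & $-7$ & $-8$ & $-6$ & 0 & 11\\
$\xi_{4}$ & 84 & 64 & 11 & $-54$ & $-96$ & $-66$ & 99\\
$143\,p_{2}$ & 14 & 21 & 0 & 0 & 0 & 0 & 0\\
$2431\,p_{4}$ & 252 & 280 & 490 & 0 & 0 & 0 & 0\\
$91476\,\pi_{6}$ & 28269 & 28623 & 29820 & 32130 & 36666 & 45738 & 91476
\end{tabular}
\end{table}

\begin{table}
\caption{Values on the states $|M\rangle$ for $n=4$. On these states $A_{l}=w_{l}t_{l}^{2}$ and $G=t_{2}^{2}$.}
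\label{four}
\begin{tabular}{lrrrrr}
$M$ & 0 & 1 & 2 & 3 & 4\\ \hline
$4t_{1}$ & 0 & 1 & 2 & 3 & 4\\
$28t_{2}$ & $-20$ & $-17$ & $-8$ & 7 & 28\\
$14t_{3}$ & 0 & $-9$ & $-13$ & $-7$ & 14\\
$14t_{4}$ & 18 & 9 & $-11$ & $-21$ & 14\\
$s^{2}$ & 1 & 0 & 0 & 0 & 0\\
$x^{2}$ & $25/49$ & $75/98$ & 0 & 0 & 0\\
$12870\,p_{8}$ & 4900 & 5040 & 5544 & 6864 & 12870
\end{tabular}
\end{table}

\end{document}
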